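\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sublevels, levels, and Pythagoras numbers]
{A determination of the sublevels, levels, \\ and Pythagoras numbers of rings of finite level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{11E25, 55M25, 55R25}

\keywords{Sums of squares, level, sublevel, Pythagoras number, degree of a map}

\begin{abstract}
We determine the triples of integers that occur as the sublevel, level, and
Pythagoras number of a commutative ring in which $-1$ is a sum of squares.
In particular, the level can exceed the sublevel by two, and this is possible exactly when
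the sublevel is odd and different from $1$, $3$, and $7$. This completes a theorem
of Dai and Lam on rings in which $2$ is invertible. The proof computes the degree
of a polynomial map in two ways, topologically and $2$-adically.
\end{abstract}

\maketitle

This note determines all relations among three invariants of a nonzero commutative
ring $R$. The \textit{level} $s(R)$ is the least $n$ such that $-1$ is a sum of $n$ squares.
The \textit{sublevel} $\sigma(R)$ is the least $n$ such that $v_1^2+\cdots+v_{n+1}^2=0$ for
some $v_j$ generating the unit ideal. The \textit{Pythagoras number} $p(R)$ is the least $n$
such that every sum of squares is a sum of $n$ squares.

\begin{theorem}\label{main}
Three positive integers $\sigma,s,p$ are the sublevel, level, and Pythagoras number of
some commutative ring if and only if
\begin{enumerate}
\item $\sigma\le s\le p\le\sigma+2$,
\item $p\le\sigma+1$ when $\sigma$ is even, and
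\item $s=\sigma$ when $\sigma\in\{1,3,7\}$.
\end{enumerate}
\end{theorem}

Pfister \cite{Pfister} proved that the level of a field, if finite, is a power of two.
Dai, Lam, and Peng \cite{DLP} used the Borsuk--Ulam theorem to show that every positive
integer is the level of a ring. The topological method then led to the
following result \cite{DL}.

\begin{theorem}[Dai--Lam]\label{dailam}
If $2$ is a unit in $R$, then $\sigma(R)\le s(R)\le\sigma(R)+1$. There is an
$\R$-algebra of sublevel $n$ and level $n+1$ if and only if $n\ne1,3,7$.
\end{theorem}

Rings in which $2$ need not be a unit were studied by Peters \cite{Peters} and
by Hoffmann and Leep; see Hoffmann's survey \cite{Hoffmann}. We claim no novelty for the
necessity of (1)--(3) or for the examples with $p\le\sigma+1$, and we include their short
proofs for completeness. The problem that remained was whether the bound
$\sigma+2$ is attained. To our knowledge, this was known only for the triples $(1,1,3)$ and
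$(3,3,5)$, which belong to $\Z[i]$ and $(\Z/4)[t]$, and no ring with $s=\sigma+2$ was known.
Those two examples rest on congruences modulo $4$. Such arguments cannot go further,
because every algebra over the $2$-adic integers has $s\le4$ and $p\le5$.

We write $v\cdot w=\sum v_jw_j$, without conjugation even for complex vectors. Let
\[
A_n=\Z[v,e]/(v\cdot v,\ v\cdot e-1),\qquad B_n=\Z[x]/(1+x\cdot x),
\]
where $v$ and $e$ are vectors of $n+1$ variables and $x$ is a vector of $n$ variables.
Thus $\sigma(R)\le n$ if and only if there is a homomorphism $A_n\to R$, and $s(R)\le n$
if and only if there is a homomorphism $B_n\to R$. The new part of Theorem \ref{main} is a
statement about these generic rings.

\begin{theorem}\label{generic}
Let $n$ be odd.
\begin{enumerate}
\item[(a)] If $n\ne1,3,7$, then $-1$ is not a sum of $n+1$ squares in $A_n$.
\item[(b)] The element $2t$ is not a sum of $n+1$ squares in $B_n[t]$.
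\end{enumerate}
\end{theorem}

Both assertions become false once $2$ is inverted, so topology alone cannot prove them.
Before turning to their proof, we record the upper bounds and deduce Theorem \ref{main}.

\begin{lemma}\label{bounds}
Suppose that $\sigma(R)\le n$. Every element $b^2+2c$ with $b,c\in R$ is a sum
of $n+2$ squares, and of $n+1$ squares if $n$ is even or $2$ is a unit. If
$n\in\{1,3,7\}$, then $s(R)\le n$.
\end{lemma}

\begin{proof}
Choose $v,e\in R^{n+1}$ with $v\cdot v=0$ and $v\cdot e=1$. Let $\tau(w)$ be the sum of the
coordinates of a vector $w$, so that $w\cdot w\equiv\tau(w)^2 \pmod{2R}$. The identity
\[ (e+av)\cdot(e+av)=e\cdot e+2a \]
shows that every element of $\tau(e)^2+2R$ is a sum of $n+1$ squares. This coset contains
$b^2+2c-(b+\tau(e))^2$, and it is all of $R$ if $2$ is a unit.

If $n$ is even, the vector $w=(1,\ldots,1)-\tau(v)e$ satisfies $v\cdot w=0$ and
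$\tau(w)^2\equiv1$. Replacing $e$ by $e+(b+\tau(e))w$ then gives $\tau(e)^2\equiv b^2$, so
the coset contains $b^2+2c$ itself. Finally, if $n\in\{1,3,7\}$, the two, four, or eight
square identity expresses $0=(v\cdot v)(e\cdot e)$ as $(v\cdot e)^2$ plus $n$ squares.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{generic}]
Both $-1$ and every sum of squares have the form $b^2+2c$, so Lemma \ref{bounds}
gives (1)--(3). We realize the permitted triples in turn.

Let $C$ be the ring of continuous functions $f\colon S^{n-1}\to\C$ with
$f(-\xi)=\overline{f(\xi)}$, as in \cite{DLP,DL}. The substitution $x=i\xi$ maps $B_n$ to $C$.
We claim that $\sigma(C)\ge n$. Otherwise $n\ge2$, and there is a nowhere vanishing
$v\in C^n$ with $v\cdot v=0$. After normalization, $\re v$ and $\im v$ are
orthogonal, hence homotopic, self-maps of $S^{n-1}$. But the first is even and has even
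degree, while the second is odd and has odd degree by Borsuk's theorem. It follows that
$\sigma=s=n$ for each of $C$, $C[t]$, and $B_n[t]$.

Given $f\in C$, the lines $\R\sqrt{f(\xi)}\subset\C$ descend, by conjugation, to a real line
bundle $L$ on the manifold $\{f\ne0\}/\pm1$. This manifold has dimension $n-1$, so
$L^{\oplus n}$ has a nowhere vanishing section. Scale it to have length $|f|^{1/2}$ and
extend it by zero. The result is a vector $z\in C^n$ with $z\cdot z=f$. Hence $C$ realizes
$(n,n,n)$. If $2t=z\cdot z$ with $z\in C[t]^n$, then $z(0)\cdot z(0)=0$ and
$z(0)\cdot z'(0)=1$, contrary to the claim. Hence $C[t]$ realizes $(n,n,n+1)$.
For $n\ne1,3,7$, Theorem \ref{dailam} and Lemma \ref{bounds} give a ring $R$ that realizes
$(n,n+1,n+1)$.

Now let $n$ be odd. By Theorem \ref{generic} and Lemma \ref{bounds}, the ring $B_n[t]$
realizes $(n,n,n+2)$, and for $n\ne1,3,7$ the ring $A_n$ realizes $(n,n+2,n+2)$.
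Each invariant of a product is the maximum of its values on the factors, so for these $n$
the ring $R\times B_n[t]$ realizes $(n,n+1,n+2)$.
\end{proof}

From now on, $n=2r+1\ge3$. For $c\ne0$, the complex quadric
\[ Q^n_c=\{z\in\C^{n+1} : z\cdot z=c\} \]
deformation retracts onto the sphere $\sqrt c\,S^n$. A map from a closed connected
oriented $n$-manifold $M$ to $Q^n_c$ therefore has a \textit{degree}, whose sign will not
matter. We use two manifolds $M$, each with a ring $\PP$ of functions on it:
\begin{align*}
M&=S^n=\{u\in\C^{r+1} : |u|=1\}, & \PP&=\Z[i][u,\bar u];\\
M&=T\times S^1, & \PP&=\Z[i][\gamma,\alpha,\bar\alpha,\lambda,\bar\lambda].
\end{align*}
Here $\lambda$ is the coordinate on $S^1\subset\C$, and
$T=\{(\gamma,\alpha)\in\R\times\C^r : |\alpha|^2=\gamma(1-\gamma)\}$ is a round
sphere of dimension $n-1$.

The main point is that a congruence in $\PP$ can force a degree to vanish. The reason is
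that integration over $M$ introduces only small powers of $2$ into denominators. Estimates
of this kind also underlie the cohomology theory of Monsky and Washnitzer \cite{MW}.

\begin{lemma}\label{dyadic}
Let $Z\in\PP^{n+1}$ map $M$ to $Q^n_c$. Let $F$ be a polynomial on $\C^{n+1}$ with
$F(Z)\in(1+i)\PP$, and let $\beta_k$ be the mean value of $F^k$ on $\sqrt c\,S^n$.
If the $\beta_k$ are rational and their $2$-adic absolute values are bounded away from zero,
then $Z$ has degree $0$.
\end{lemma}

\begin{proof}
Extend the $2$-adic absolute value $|\cdot|_2$ to $\C$ in any way. For a tuple
$\mu=(\mu_1,\ldots,\mu_l)$ of nonnegative integers with sum $|\mu|$, put
\[ \Delta(\mu)=\frac{\mu_1!\cdots\mu_l!}{(|\mu|+l-1)!}. \]
By Legendre's formula, the exponent of $2$ in $a!$ lies between $a-\log_2(a+1)$ and $a$.
Therefore $|\Delta(\mu)|_2\le(2|\mu|+2)^l$.

On $S^n$, the mean of $u^\mu\bar u^\nu$ is $r!\,\Delta(\mu)$ if $\mu=\nu$ and is zero
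otherwise. On $T$, the coordinate $\gamma$ has density proportional to
$(\gamma(1-\gamma))^{r-1}$, and $\alpha$ is uniformly distributed on a sphere once $\gamma$ is
fixed. Thus the mean of $\gamma^a\alpha^\mu\bar\alpha^\nu\lambda^b$ on $T\times S^1$
vanishes unless $\mu=\nu$ and $b=0$. In that case it equals
\[ \Delta(\mu)\,\Delta(|\mu|+r-1+a,\ |\mu|+r-1) \]
times a constant depending only on $r$. On both manifolds, then, the $2$-adic absolute value of the
mean of a monomial is bounded by a polynomial in its degree. By the ultrametric inequality,
for any $h\in\PP$ and any polynomial function $P$ on $M$ with complex coefficients, there is
an exponent $K$ such that
\begin{equation}\label{growth}
\bigl|\operatorname{mean}_M(h^kP)\bigr|_2=O(k^K)\qquad(k\to\infty).
\end{equation}

Let $\omega=\sum_j(-1)^{j-1}z_j\,dz_1\wedge\cdots\wedge\widehat{dz_j}\wedge\cdots\wedge dz_{n+1}$.
On $Q^n_c$, the form $F^k\omega$ is holomorphic of top degree, so it is closed. On
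$\sqrt c\,S^n$, the form $\omega$ is a constant $\kappa\ne0$ times the normalized volume form.
Since $Z$ is polynomial and $M$ is a product of round spheres, $Z^*\omega$ is a polynomial
$P$ times the normalized volume form of $M$. Write $F(Z)=(1+i)h$ with $h\in\PP$. Then
\[
(\deg Z)\,\kappa\,\beta_k=\int_M Z^*(F^k\omega)=(1+i)^k\operatorname{mean}_M(h^kP).
\]
By (\ref{growth}), the right side tends to zero $2$-adically. Hence $\deg Z=0$.
\end{proof}

The next two lemmas show that the degrees arising in Theorem \ref{generic} cannot vanish.
The first uses the following theorem of Adams \cite{Adams1}, \cite[\S6]{Adams2}.
Let $H$ be the tautological line bundle on $\R P^k$, and let $\varphi(k)$ be the number of
integers $j$ with $0<j\le k$ and $j\equiv0,1,2,4\pmod 8$. If the sphere bundle of
$H^{\oplus N}$ is fiber homotopy trivial, then $2^{\varphi(k)}$ divides $N$.

Let $V$ be the space of orthonormal pairs $(a,b)$ in $\R^{n+1}$, and put
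$Ja=(-a_2,a_1,\ldots,-a_{n+1},a_n)$.

\begin{lemma}\label{stiefel}
Let $\phi\colon V\to S^n$ be continuous with $\phi(a,-b)=-\phi(a,b)$. If the self-map
$a\mapsto\phi(a,Ja)$ of $S^n$ has degree $0$, then $n=3$ or $n=7$.
\end{lemma}

\begin{proof}
Let $q\colon D\to S^n$ collapse the boundary of the closed $n$-disc $D$ to a point $a_0$.
Fix $\eta_0\in S^{n-1}$. Since $D$ is contractible, there are linear isometries
$g_d\colon\R^n\to q(d)^\perp$, continuous in $d\in D$, with $g_d\eta_0=Jq(d)$.

Odd maps from the unit sphere of $a_0^\perp$ to $S^n$ are the sections of an $S^n$-bundle
over $\R P^{n-1}$. As $S^n$ is $(n-1)$-connected, any two such sections are homotopic.
Choose a homotopy $h_t$ through odd maps from $b\mapsto\phi(a_0,b)$ to $b\mapsto b$.
Form the $n$-sphere $S=D\cup(\partial D\times[0,1])\cup D$, and define
$\Psi\colon S\times S^{n-1}\to S^n$ on its three pieces by
\[ \phi(q(d),g_d\eta),\qquad h_t(g_d\eta),\qquad g_d\eta, \]
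respectively. Then $\Psi$ is continuous and odd in $\eta$.

For $\eta=\eta_0$, the cylinder is mapped into a path. The two discs contribute, up to sign,
the degrees of $a\mapsto\phi(a,Ja)$ and $a\mapsto Ja$, which are $0$ and $1$. So
$\Psi(\,\cdot\,,\eta)$ has degree $\pm1$ for $\eta=\eta_0$, and hence for all $\eta$.
The formula $(y,[\eta])\mapsto[\Psi(y,\eta),\eta]$ now defines a map from the trivial bundle
$S\times\R P^{n-1}$ to the sphere bundle $(S^n\times S^{n-1})/\pm1$ of $H^{\oplus(n+1)}$,
and this map is a homotopy equivalence on each fiber. By Dold's theorem \cite{Dold}, it is a
fiber homotopy equivalence. Since $\varphi(2r)\ge r$, Adams' theorem shows that
$2^r$ divides $2r+2$. Thus $r=1$ or $r=3$.
\end{proof}

\begin{lemma}\label{circle}
Let $v\colon S^{n-1}\to\C^{n+1}\setminus\{0\}$ be smooth with $v\cdot v=0$ and
$v(-\xi)=\overline{v(\xi)}$. Then the map $(\xi,\lambda)\mapsto\re(\lambda v(\xi))$ from
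$S^{n-1}\times S^1$ to $\R^{n+1}\setminus\{0\}$ has nonzero degree.
\end{lemma}

\begin{proof}
After scaling, $v=a+ib$ with $(a,b)\in V$, where $a$ is even and $b$ is odd. For reasons of
dimension, $a$ omits some point $-a_0$ of $S^n$. Rotating each pair along the shortest arc
from $a(\xi)$ to $a_0$ is a homotopy that preserves these parities, so we may assume that
$a=a_0$ is constant. Then $b$ is an odd map from $S^{n-1}$ to the unit sphere of
$a_0^\perp$, and its degree $\delta$ is odd by Borsuk's theorem.

With $\lambda=\cos\theta+i\sin\theta$, our map is $a_0\cos\theta-b(\xi)\sin\theta$. The half
$0\le\theta\le\pi$ is the suspension of $b$ and contributes $\pm\delta$ to the degree. The
involution $(\xi,\theta)\mapsto(-\xi,-\theta)$ exchanges the two halves and leaves the map
unchanged. It preserves orientation because $n-1$ is even. The degree is therefore $\pm2\delta$.
\end{proof}

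\begin{proof}[Proof of Theorem \ref{generic}]
(a) Suppose that $z(v,e)$ is a vector of $n+1$ integer polynomials with $z\cdot z=-1$ in
$A_n$. Take $M=S^n$ and substitute
\begin{equation}\label{subst}
v=(u_1,iu_1,\ldots,u_{r+1},iu_{r+1}),\qquad e=(\bar u_1,0,\ldots,\bar u_{r+1},0).
\end{equation}
These vectors satisfy the relations of $A_n$, so we obtain a map $Z\in\PP^{n+1}$ from $M$ to
$Q^n_{-1}$. Let
\[ g=z_1+iz_2+\cdots+z_n+iz_{n+1},\qquad F=1+g^2. \]
Since $g^2\equiv z\cdot z\pmod 2$, we have $F(Z)\in2\PP$. A simultaneous rotation of the
coordinate pairs multiplies $g$ by any chosen complex number of modulus one. Hence all
positive powers of $g$ have mean zero on $iS^n$, and $\beta_k=1$ for all $k$.
By Lemma \ref{dyadic}, the degree of $Z$ is $0$.

On the other hand, $\im z$ does not vanish on $Q^n_{-1}$, so we may define
\[ \phi(a,b)=\frac{\im z(a+ib,a)}{|\im z(a+ib,a)|},\qquad (a,b)\in V. \]
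This map is odd in $b$ because $z$ has real coefficients. If we put
$u_j=a_{2j-1}-ia_{2j}$, then $a+iJa$ is the vector $v$ in (\ref{subst}). The equation
$v\cdot e=1$ holds along the segment from $a$ to the vector $e$ in (\ref{subst}). Thus
$a\mapsto z(a+iJa,a)$ is homotopic to $Z$ in $Q^n_{-1}$, and $a\mapsto\phi(a,Ja)$ has
degree $0$. Lemma \ref{stiefel} gives $n=3$ or $n=7$, which we excluded.

(b) Suppose that $2t=z\cdot z$, where $z=v+te+t^2w+\cdots$ has coefficients in $B_n^{n+1}$.
Since $B_n$ is torsion-free, comparing coefficients gives $v\cdot v=0$, $v\cdot e=1$, and
$e\cdot e=-2\,v\cdot w$. After replacing $e$ by $e+(v\cdot w)v$, we have
\begin{equation}\label{pair}
v\cdot v=e\cdot e=0,\qquad v\cdot e=1.
\end{equation}
If $n=1$, then $v,e$ is a basis of $\Z[i]^2$. This would make $y\cdot y$ divisible by $2$ for
every $y\in\Z[i]^2$, which is absurd. So let $n\ge3$, regard $v$ and $e$ as functions on
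$Q^{n-1}_{-1}$, and define
\[
W\colon Q^{n-1}_{-1}\times S^1\to Q^n_2,\qquad W(x,\lambda)=\lambda v(x)+\bar\lambda e(x).
\]

We first show that $W$ has nonzero degree on $iS^{n-1}\times S^1$. For $0\le\theta\le1$, put
$e_\theta=(1-\theta)e+\theta\bar v/|v|^2$. The vectors
$e_\theta-\frac12(e_\theta\cdot e_\theta)v$ deform $e$ into $\bar v/|v|^2$ while preserving
(\ref{pair}). After this deformation, $\re W$ is a positive multiple of $\re(\lambda v)$.
Since $v$ has real coefficients, Lemma \ref{circle} applies to $\xi\mapsto v(i\xi)$, and the
assertion follows.

Next we replace $iS^{n-1}$ by a sphere that is constant modulo $1+i$. Let
$\eps_0,\ldots,\eps_{2r}$ be the standard basis of $\Z[i]^n$. For $1\le j\le r$, set
\[
f_j=\eps_{2j-1}+i\eps_{2j},\qquad
f_j'=\eps_{2j-1}+i\eps_0+\sum_{k<j}f_k,\qquad
x_0=i\eps_0+\sum_{k=1}^rf_k.
\]
Then $x_0\cdot x_0=-1$ and $f_j\cdot f_j'=1$, and all other products of two of these vectors
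(including $f_j\cdot f_j$ and $f_j'\cdot f_j'$) vanish. On $T$, define
\[ X=(2\gamma-1)x_0+(1+i)\sum_{j=1}^r(\alpha_jf_j+i\bar\alpha_jf_j'). \]
This expression is linear in $\xi=(2\gamma-1,2\re\alpha,2\im\alpha)\in S^{n-1}$, and
\[ X\cdot X=-(2\gamma-1)^2-4|\alpha|^2=-\xi\cdot\xi. \]
So $X$ differs from $\xi\mapsto i\xi$ by a complex orthogonal transformation, and it is a
homotopy equivalence $T\to Q^{n-1}_{-1}$. Consequently the map $Z=W(X,\lambda)\in\PP^{n+1}$
has nonzero degree on $M=T\times S^1$.

Finally, let $v_0=v(x_0)$, $e_0=e(x_0)$, and $F=1-(z\cdot v_0)(z\cdot e_0)$. Modulo
$(1+i)\PP$ we have $X\equiv x_0$, and so $Z\equiv\lambda v_0+\bar\lambda e_0$. By
(\ref{pair}), it follows that $F(Z)\equiv1-\bar\lambda\lambda=0$. It remains to compute
$\beta_k$. The connected group $SO_{n+1}(\C)$ preserves the form $\omega$ from the proof of
Lemma \ref{dyadic}, and so it preserves the mean values of polynomials on $\sqrt2\,S^n$. By
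Witt's theorem it is transitive on pairs satisfying (\ref{pair}). We may therefore compute with
$v_0=\bar e_0=(1,i,0,\ldots,0)/\sqrt2$. Then $\beta_k$ is the mean of $(1-|u_1|^2)^k$ on
$S^n\subset\C^{r+1}$, that is,
\[ \beta_k=r\int_0^1(1-y)^{k+r-1}\,dy=\frac r{k+r}. \]
Thus $|\beta_k|_2\ge|r|_2$, and Lemma \ref{dyadic} gives $\deg Z=0$, a contradiction.
\end{proof}

In the two examples below we write out representations of the shortest possible length.

\begin{example}
The smallest sublevel for which $s=\sigma+2$ can occur is $5$. In $A_5$, put
$c=1+\sum_je_j+\sum_{j\le k}e_je_k$. Then
\[ -1=(1+e_1+\cdots+e_6)^2+\sum_{j=1}^6(e_j-cv_j)^2, \]
and by Theorem \ref{generic}(a), six squares do not suffice. However, six squares suffice in
$A_5[1/2]$, and four suffice in $A_5\otimes\Z_2$, because $-7$ is a square in $\Z_2$. \qed
\end{example}

\begin{example}
In $B_n[t]$ we have
\[ 2t=1^2+t^2+\sum_{j=1}^n\bigl((t-1)x_j\bigr)^2. \]
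For odd $n$, this representation by $n+2$ squares is as short as possible by
Theorem \ref{generic}(b). For even $n$, Lemma \ref{bounds} saves one square. It is impossible
to save two, since $2t$ is not a sum of $n$ squares in $C[t]$. Hence $p(B_n[t])$ is the least odd
integer greater than $n$. \qed
\end{example}

\end{document}
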